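\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Almost sure stability of oscillators with ergodic stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\maketitle

\begin{abstract}
Consider the oscillator $x''+2\zeta x'+(1+f_t)x=0$, where $f$ is a centered stationary ergodic process. Infante proved in 1968 that it is almost surely stable if $\dE f_0^2<4\zeta^2$. We determine the exact critical variance for every $\zeta>0$. It is given by elliptic integrals, and the only critical excitation is a Lam\'e potential. The best constant in Infante's criterion turns out to be $c_*\approx6.30$. We also solve the problem in which the whole law of $f_0$ is prescribed: the largest Lyapunov exponent is the supremum of the Floquet exponents of an explicit two-parameter family of periodic rearrangements. Both results remain sharp for excitations driven by an exponentially mixing Markov process.
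\end{abstract}

\noindent\textbf{AMS Classification 2020:} 37H15, 93E15, 34F05, 34B30.

\section{Introduction and main results}

This paper determines what the one-time statistics of a random stiffness can guarantee about the stability of a damped oscillator. In particular, we replace the sufficient conditions of \cite{infante,kozinwu} by optimal ones.

Throughout, an \emph{ergodic process} is a real measurable stationary ergodic process, indexed by $\dR$, with a finite first moment. A periodic function is viewed as an ergodic process by giving it a uniform random phase, and $\av{\cdot}$ denotes the mean over a period. Given $\zeta>0$ and an ergodic process $f$, we study
\begin{equation}\label{eq:osc}
x''+2\zeta x'+(1+f_t)x=0 .
\end{equation}
This is the standard equation for a mode of a column under a random axial load (see \cite{xie}). The function $u=e^{\zeta t}x$ solves
\begin{equation}\label{eq:hill}
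u''+q_tu=0,\qquad q_t=1-\zeta^2+f_t .
\end{equation}
Let $\Phi_t(q)\in\mathrm{SL}_2(\dR)$ be the transfer matrix, which maps $(u,u')(0)$ to $(u,u')(t)$. By the subadditive ergodic theorem (see \cite{arnold}), almost surely,
\begin{equation}\label{eq:gamma}
\gamma(q):=\lim_{t\to\infty}\frac1t\log\|\Phi_t(q)\|
=\inf_{t>0}\frac1t\,\dE\log\|\Phi_t(q)\|\geq0 .
\end{equation}
The top Lyapunov exponent of \eqref{eq:osc} is $\lambda(\zeta,f)=\gamma(q)-\zeta$. The oscillator is almost surely exponentially stable if and only if $\lambda(\zeta,f)<0$.

Stability criteria that require no knowledge of the time correlations of $f$ go back to Kozin \cite{kozin} and to Caughey and Gray \cite{caughey}. Infante improved them by optimizing over quadratic Lyapunov functions.

\begin{thm}[Infante \cite{infante}]\label{th:infante}
If $f$ is ergodic, $\dE f_0=0$ and $\dE f_0^2<4\zeta^2$, then $\lambda(\zeta,f)<0$.
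\end{thm}

\begin{rem}
Differentiating $u'^2+\omega^2u^2$ gives $\gamma(q)\leq\dE|q_0-\omega^2|/(2\omega)$ for all $\omega>0$. Theorem \ref{th:infante} follows from the Cauchy--Schwarz inequality with $\omega^2=1+\zeta^2$.
\end{rem}

In \cite{kozinwu}, Kozin and Wu obtained larger stability regions when the law of $f_0$ is known. Further refinements, which use more information on the excitation than its variance, can be found in \cite{ariaratnam,xie}. All these conditions are only sufficient. To our knowledge, the exact boundary has remained unknown both for a prescribed variance and for a prescribed law.

Some related deterministic extremal problems have been solved. Agrachev and Motta \cite{agrachev} maximize the exponent under arbitrary switching between two matrices of $\mathfrak{sl}_2(\dR)$, with no constraint on time averages. Elliptic potentials appear as optimizers for Dirichlet determinants on a fixed interval in \cite{aldana}, and for the periodic Lieb--Thirring inequality in \cite{frank}.

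Our first goal is the exact boundary for a prescribed variance. It is a curve parametrized by an elliptic modulus.

\begin{nota}\label{nota}
For $k\in(0,1)$, let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k$, let $K,E$ be the complete elliptic integrals, and put $e_k=E/K$. Let $s=s_k$ be the unique solution in $(0,1/2]$ of
\begin{equation}\label{eq:s}
J(k,s):=\pv\int_0^1\frac{\sqrt{x(1-x)(1-k^2x)}}{x-s}\,dx=0 .
\end{equation}
Define
\begin{align*}
\gamma_k&=\int_0^{\sqrt{s_k}}\frac{1-k^2z^2-e_k}{\sqrt{(1-z^2)(1-k^2z^2)}}\,dz,\\
\delta_k&=\gamma_k^2+2e_k-1+k^2(1-s_k),\\
v_k&=\tfrac43\big(2(2-k^2)e_k-1+k^2\big)-4e_k^2 .
\end{align*}
We shall see that these three numbers are positive. Finally, set
\[
\zeta_k=\frac{\gamma_k}{\sqrt{\delta_k}},\qquad
\sigma_k=\frac{\sqrt{v_k}}{\delta_k},\qquad
f^{(k)}_t=\frac{2}{\delta_k}\Big(\dn^2\big(t/\sqrt{\delta_k}\big)-e_k\Big).
\]
\end{nota}

We also want to know that sharpness is not an artifact of periodic excitations. Let $\xi$ be the stationary Markov process on $\{-1,1\}$ with jump rate $1$. For $L>0$ and $\eps\in(0,1)$, put
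\begin{equation}\label{eq:markov}
X_t=X_0+\int_0^t(1+\eps\xi_r)\,dr\quad\in\dR/L\mathbb Z,
\end{equation}
with $X_0$ uniform and independent of $\xi$. The Markov process $(\xi,X)$ is stationary and uniformly exponentially ergodic. We call \emph{Markov excitation} a process $F(X_t)$ with $F$ integrable.

\begin{thm}\label{th:variance}
The map $k\mapsto\zeta_k$ is an increasing homeomorphism from $(0,1)$ onto $(0,\infty)$. Let $\zeta=\zeta_k$ and put $\sigma_c(\zeta)=\sigma_k$. For centered ergodic processes $f$, there are three cases:
\begin{enumerate}
\item if $\dE f_0^2<\sigma_c(\zeta)^2$, then $\lambda(\zeta,f)<0$;
\item if $\dE f_0^2=\sigma_c(\zeta)^2$, then $\lambda(\zeta,f)\leq0$, with equality if and only if almost every path of $f$ is a.e.\ equal to a translate of $f^{(k)}$;
\item for each $\sigma>\sigma_c(\zeta)$, there is a bounded centered $f$ with $\dE f_0^2=\sigma^2$ and $\lambda(\zeta,f)>0$. It can be taken periodic, and it can be taken to be a Markov excitation.
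\end{enumerate}
\end{thm}

The next statement gives the optimal form of Theorem \ref{th:infante}. Define $s_*\in(0,1)$ and $c_*$ by
\begin{equation}\label{eq:cstar}
(1-s_*)\big(1-\sqrt{s_*}\artanh\sqrt{s_*}\big)=\frac13,\qquad c_*=\frac{4(1-s_*)}{s_*}.
\end{equation}
The left-hand side of the first equation decreases as long as it is positive. It equals $0.3338\ldots$ at $0.388$ and $0.3328\ldots$ at $0.3887$. Hence $6.29<c_*<6.31$.

\begin{thm}\label{th:constant}
For every $\zeta>0$ one has $\sigma_c(\zeta)^2>c_*\zeta^2$. Moreover,
\[
\lim_{\zeta\to0}\frac{\sigma_c(\zeta)^2}{\zeta^2}=8
\quad\text{and}\quad
\lim_{\zeta\to\infty}\frac{\sigma_c(\zeta)^2}{\zeta^2}=c_* .
\]
Thus the constant $4$ in Theorem \ref{th:infante} can be replaced by $c_*$, and by no larger number.
\end{thm}

\begin{rem}
The underlying inequality is $\Var q_0\geq c_*\gamma(q)^2(\gamma(q)^2+\dE q_0)$, valid for every ergodic $q$. It is also a lower bound on the localization length $1/\gamma$ of any one-dimensional ergodic Schr\"odinger operator with a square integrable potential, at any energy.
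\end{rem}

Our second goal is the problem of Kozin and Wu. Let $\mu$ be a law on $\dR$ with a finite first moment, and let $Q:(0,1)\to\dR$ be its nondecreasing quantile function. For $T>0$ and $\theta\in[0,1]$, let $f^{T,\theta}$ be the $T$-periodic function given by
\begin{equation}\label{eq:family}
f^{T,\theta}_t=
\begin{cases}
\theta^{-1}\int_0^\theta Q &\text{if } |t|<\theta T/2,\\
Q(2|t|/T)&\text{if }\theta T/2<|t|<T/2.
\end{cases}
\end{equation}
This is the symmetric unimodal arrangement of $\mu$, in which the lower tail of mass $\theta$ is replaced by its mean.

\begin{thm}\label{th:law}
For every $\zeta>0$,
\[
\sup\big\{\lambda(\zeta,f):\ f\text{ ergodic},\ f_0\sim\mu\big\}
=\sup_{T>0,\ \theta\in[0,1]}\lambda(\zeta,f^{T,\theta}).
\]
The left-hand side is unchanged if $f$ is required to be periodic, or to be a Markov excitation. If $\mu$ is carried by $[\zeta^2-1,\infty)$, the right-hand side can be restricted to $\theta=0$.
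\end{thm}

\begin{rem}
If the right-hand side is negative, every ergodic excitation with marginal $\mu$ is stable. If it is positive, one of them is unstable. Only the marginal is constrained: when $\mu$ is Gaussian, we do not claim that the supremum is approached by Gaussian processes.
\end{rem}

Theorems \ref{th:variance} and \ref{th:constant} rest on a family of non-quadratic Lyapunov functions, attached to cubic curves, whose dissipation is an exact square. Theorem \ref{th:law} is proved by reducing to periodic potentials and solving the optimality condition.

In Section \ref{sec:lyap} we collect some facts on periodic potentials and build the Lyapunov functions. Section \ref{sec:variance} contains the proofs of Theorems \ref{th:variance} and \ref{th:constant}. Theorem \ref{th:law} is proved in Section \ref{sec:law}.

\section{Lyapunov functions for the random oscillator}\label{sec:lyap}

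From now on we work with \eqref{eq:hill}. We write $A(x)=\left(\begin{smallmatrix}0&1\\-x&0\end{smallmatrix}\right)$, so that $\Phi_t'=A(q_t)\Phi_t$. We shall often use the scaling $q_t\mapsto\omega^2q_{\omega t}$, which multiplies $\gamma$ by $\omega>0$.

\subsection{The periodic case}

If $q$ is $L$-periodic, then $e^{L\gamma(q)}$ is the spectral radius of $\Phi_L(q)$. When $\gamma(q)>0$, let $u_+$ and $u_-$ be the growing and decaying Floquet solutions, normalized by $u_+'u_--u_+u_-'=1$. The functions $g=u_+u_-$ and $h=u_+'u_-'$ are $L$-periodic, and direct computation gives
\begin{equation}\label{eq:gh}
g'^2=1+4gh,\qquad g''=2h-2qg,\qquad h'=-qg',\qquad \frac{u_+'}{u_+}=\frac{1+g'}{2g},
\end{equation}
the last identity holding where $g\neq0$. The first two points below are classical (see \cite{johnson} for the second).

\begin{prop}\label{prop:per}
Let $q\in L^1(\dR/L\mathbb Z)$.
\begin{enumerate}
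\item If $q^n\to q$ weakly in $L^1$, then $\gamma(q^n)\to\gamma(q)$.
\item If $\gamma(q)>0$ and $w\in L^1$, then $\frac{d}{d\eps}\gamma(q+\eps w)\big|_{\eps=0}=-\av{gw}$.
\item The Markov excitation $q^\eps_t=q(X_t)$ given by \eqref{eq:markov} has the same marginal law as $q$, and $\liminf_{\eps\to0}\gamma(q^\eps)\geq\gamma(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
A weakly convergent sequence is uniformly integrable. By Gronwall's lemma, the maps $t\mapsto\Phi_t(q^n)$ are then uniformly bounded and equicontinuous on $[0,L]$. Any limit point solves the integral equation of $\Phi_t(q)$. This gives Point 1.

The derivative of $\Phi_L(q+\eps w)$ at $\eps=0$ is $\Phi_L\int_0^L\Phi_t^{-1}\left(\begin{smallmatrix}0&0\\-w_t&0\end{smallmatrix}\right)\Phi_t\,dt$. The leading eigenvalue of $\Phi_L$ is simple, with right eigenvector $(u_+,u_+')(0)$ and left eigenvector $(-u_-',u_-)(0)$. Its logarithmic derivative is therefore $-\int_0^Lwu_+u_-$. This gives Point 2.

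The uniform law is invariant for $(\xi,X)$. Take $t_0>L/\eps$. On each of the events that $\xi$ jumps exactly once or exactly twice before $t_0$, the time spent in $-\xi_0$ has a density bounded below on $(0,t_0/2)$. So $(\xi,X)$ satisfies Doeblin's condition, which gives the ergodicity announced after \eqref{eq:markov}. To prove Point 3, we may assume that $\gamma(q)>0$. With $X$ as the time variable, the system has matrix $(1+\eps\xi)^{-1}A(q(X))$. Hence the transfer matrix over any full turn of $X$ is $\Phi_L(q)+O(\eps)$, uniformly. In an eigenbasis of $\Phi_L(q)$, for small $\eps$, such matrices preserve the cone $\{|v_2|\leq|v_1|\}$ and multiply $|v_1|$ there by at least $e^{L\gamma(q)}-O(\eps)$. A turn lasts at most $L/(1-\eps)$, and the claim follows.
\end{proof}

\subsection{The upper bound attached to a cubic}

Let $R$ be a cubic polynomial with $R(0)=1$ and real roots $a<0<b\leq c$. Write
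\[
R(z)=1+4zY(z),\qquad Y(z)=y_0+y_1z+y_2z^2,
\]
so that $y_2>0$, and define
\begin{equation}\label{eq:phi}
\varphi(x)=\frac{(x+y_1)^2}{4y_2}-y_0,\qquad I=\pv\int_a^b\frac{\sqrt{R(z)}}{z}\,dz .
\end{equation}
For $m\in\dR$, the quadratic polynomial $\Pi_m(z)=Y(z)-m^2z+m$ satisfies
\begin{equation}\label{eq:Pi}
4z\,\Pi_m(z)=R(z)-(2mz-1)^2 .
\end{equation}
Thus $\Pi_m(c)\leq0$, so the roots of $\Pi_m$ are real and $c$ lies between them. Let $G(m)$ be the smaller root. The function $G$ is continuous. The sum and the product of the roots show that
\begin{equation}\label{eq:Ginf}
G(m)=1/m+O(m^{-2})\qquad\text{as }|m|\to\infty .
\end{equation}

\begin{prop}\label{prop:oval}
Let $\mathcal O=\{(z,w):a\leq z\leq b,\ w^2=R(z)\}$. The map $m\mapsto(G(m),2mG(m)-1)$ is a homeomorphism from $\dR$ onto $\mathcal O\setminus\{(0,1)\}$, and
\[
\lim_{M\to\infty}\int_{-M}^MG(m)\,dm=I .
\]
\end{prop}

\begin{proof}
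On the open arc $\mathcal O\setminus\{(0,1)\}$, define
\[
m=\frac{1+w}{2z}=\frac{-2Y(z)}{1-w}.
\]
At each point at least one of the two expressions makes sense, so $m$ is continuous. We have $w=2mz-1$ and $\Pi_m(z)=0$. If $z<c$, then $z$ is the smaller root of $\Pi_m$. If $z=b=c$, then $z$ is a double root by \eqref{eq:Pi}. In both cases $z=G(m)$, so $m$ is injective on the arc. Since $m\to\pm\infty$ as $(z,w)\to(0^\pm,1)$, it is a homeomorphism onto $\dR$.

As $m$ decreases from $M$ to $-M$, with $M$ large, $z$ goes from $G(M)$ to $b$ on the upper branch, from $b$ to $a$ on the lower branch, and from $a$ to $G(-M)$ on the upper branch. Integration by parts gives
\[
\int_{-M}^MG=M\big(G(M)+G(-M)\big)
+\Big(\int_{G(M)}^b+\int_a^{G(-M)}\Big)\frac{1+\sqrt R}{2z}\,dz
-\int_a^b\frac{1-\sqrt R}{2z}\,dz .
\]
By \eqref{eq:Ginf}, the first term tends to $0$ and $G(M)/G(-M)\to-1$. So the limit is $I$.
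\end{proof}

\begin{prop}\label{prop:bound}
Let $q$ be locally square integrable, let $u\neq0$ solve $u''+qu=0$, and put $m=u'/u$. If $N_t$ is the number of zeros of $u$ in $[0,t]$, then, as $t\to\infty$,
\begin{equation}\label{eq:identity}
\log|(u,u')(t)|=\int_0^t\varphi(q_r)\,dr-\frac1{4y_2}\int_0^t\big(q_r+Y'(G(m_r))\big)^2dr+IN_t+O(1).
\end{equation}
In particular, if $I\leq0$, every ergodic process with a finite variance satisfies
\begin{equation}\label{eq:bound}
\gamma(q)\leq\dE\varphi(q_0).
\end{equation}
\end{prop}

\begin{proof}
Away from the zeros of $u$, put $V=\log|u|+\int_0^mG$. Then
\[
V-\log|(u,u')|=\int_0^mG-\tfrac12\log(1+m^2).
\]
By \eqref{eq:Ginf}, this is a bounded function of $m$ with limits $C_\pm$ at $\pm\infty$. By Proposition \ref{prop:oval}, $C_+-C_-=I$. At a zero of $u$, the ratio $m$ jumps from $-\infty$ to $+\infty$, so $V$ jumps by $I$. Between zeros, $m'=-q-m^2$. Since $\Pi_m(G)=0$ for $G=G(m)$, we obtain
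\[
V'=m-(q+m^2)G=-Y(G)-qG=\varphi(q)-\frac{(q+Y'(G))^2}{4y_2}.
\]
This proves \eqref{eq:identity}. Birkhoff's theorem then gives \eqref{eq:bound}.
\end{proof}

\section{Critical variance for the random oscillator}\label{sec:variance}

We now select the cubics with $I=0$ and find the potentials for which the square in \eqref{eq:identity} vanishes.

\subsection{The exact boundary}

\begin{prop}\label{prop:s}
For each $k\in[0,1]$, Equation \eqref{eq:s} has a unique solution $s_k\in(0,1/2]$. It is continuous in $k$, with $s_0=1/2$ and $s_1=s_*$.
\end{prop}

\begin{proof}
Since $\pv\int_0^1\sqrt{x(1-x)}\,(x-s)^{-1}dx=\pi(\frac12-s)$, we have
\[
J(k,s)=\pi\big(\tfrac12-s\big)\sqrt{1-k^2s}-k^2\int_0^1\frac{\sqrt{x(1-x)}\,dx}{\sqrt{1-k^2x}+\sqrt{1-k^2s}} .
\]
This function is continuous on $[0,1]\times[0,1/2]$ and strictly decreasing in $s$. It is nonpositive at $s=1/2$, and \eqref{eq:s} shows that it is positive at $s=0$. Existence, uniqueness and continuity follow, as well as $s_0=1/2$. Finally, the substitution $x=z^2$ gives $J(1,s)=2(1-s)(1-\sqrt s\artanh\sqrt s)-2/3$.
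\end{proof}

For $k\in(0,1]$ and $s=s_k$, put $P(x)=x(1-x)(1-k^2x)$, $\rho=\sqrt{P(s)}$ and
\[
R_k(z)=P(s+2\rho z)/\rho^2 .
\]
This cubic is of the type considered in Section \ref{sec:lyap}, with $I=J(k,s)/\rho=0$ and
\begin{equation}\label{eq:coef}
y_0=\frac{P'(s)}{2\rho},\qquad y_1=3k^2s-1-k^2,\qquad y_2=2k^2\rho .
\end{equation}
Let $\varphi_k$ be the corresponding function \eqref{eq:phi}. For $k<1$, define the $2K$-periodic functions
\[
g=\frac{\sn^2-s}{2\rho},\qquad q^{(k)}=-Y'(g)=1+k^2(1-s)-2k^2\sn^2 .
\]
The classical formulas $\av{\dn^2}=e_k$ and $3\av{\dn^4}=2(2-k^2)e_k-1+k^2$ show that $q^{(k)}$ has mean $\delta_k-\gamma_k^2$ and variance $v_k$. In particular $v_k>0$.

\begin{prop}\label{prop:lame}
For $k\in(0,1)$, one has $\gamma(q^{(k)})=\av{\varphi_k(q^{(k)})}=\gamma_k>0$ and $\delta_k>0$. Moreover, $g$ is the product $u_+u_-$ associated with $q^{(k)}$.
\end{prop}

\begin{proof}
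Let $\alpha\in(0,K)$ satisfy $\sn^2\alpha=s$. By Hermite's formula \cite[\S23.71]{ww}, the equation $u''=(2k^2\sn^2t-1-k^2\cn^2\alpha)u$ has the solution
\[
e^{-tZ(\alpha)}H(t+\alpha)/\Theta(t),
\]
where $H,\Theta,Z$ are Jacobi's eta, theta and zeta functions. The quotient is $2K$-antiperiodic, and $Z(\alpha)=\int_0^\alpha(\dn^2-e_k)=\gamma_k$ is positive because $\dn$ decreases on $(0,K)$. Hence $\gamma(q^{(k)})=\gamma_k$.

The differential equation of $\sn$ reads $g'^2=R_k(g)$, and $(g,g')$ goes once around $\mathcal O$ in each period. Let $m=(1+g')/(2g)$ be its parameter in Proposition \ref{prop:oval}, so that $g=G(m)$. Between two successive visits to $(0,1)$, the function $m$ is smooth and runs from $+\infty$ to $-\infty$. Differentiating $\Pi_m(g)=0$ gives
\[
(Y'(g)-m^2)g'=(2mg-1)m'=g'm',
\]
hence $m'=-q^{(k)}-m^2$. Therefore $m=u'/u$ for a solution $u$ which vanishes at these visits. For this solution, the square in \eqref{eq:identity} is zero. So $u$ grows at rate $\av{\varphi_k(q^{(k)})}$, and equality holds in \eqref{eq:bound}.

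Since $m$ is periodic, $u$ is the growing Floquet solution. Since $q^{(k)}$ and $g$ are even, the decaying one is $\tilde u(t)=u(-t)$, and $\tilde u'/\tilde u=(g'-1)/(2g)$. Thus $u'\tilde u-u\tilde u'=u\tilde u/g$, which means that $g=u_+u_-$.

If $\av{q^{(k)}}\geq0$, then $\delta_k\geq\gamma_k^2>0$. Otherwise write $\av{q^{(k)}}=-\kappa^2$ with $\kappa>0$. The bound \eqref{eq:bound} for the constant potential $-\kappa^2$ and the strict convexity of $\varphi_k$ give $\kappa\leq\varphi_k(-\kappa^2)<\gamma_k$. So $\delta_k>0$ again.
\end{proof}

\begin{prop}\label{prop:limits}
As $k\to0$, $\zeta_k\to0$ and $\sigma_k^2/\zeta_k^2\to8$. As $k\to1$, $\zeta_k\to\infty$ and $\sigma_k^2/\zeta_k^2\to c_*$.
\end{prop}

\begin{proof}
Note that $\sigma_k^2/\zeta_k^2=v_k/(\gamma_k^2\delta_k)$. As $k\to0$, we have $e_k=1-k^2/2+O(k^4)$, so
\[
\gamma_k\sim k^2\int_0^{\pi/4}\big(\tfrac12-\sin^2r\big)\,dr=\frac{k^2}4,\qquad
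\delta_k\to1,\qquad v_k=4k^4\Var(\sn^2)\sim\frac{k^4}2 .
\]
As $k\to1$, we have $E\to1$ and $K\sim-\frac12\log(1-k^2)$. Thus $e_k\to0$ and $1-k^2=o(e_k)$. It follows that $\gamma_k=\sqrt{s_k}-e_k\artanh\sqrt{s_k}+o(e_k)$, that $v_k\sim8e_k/3$, and, by \eqref{eq:cstar}, that
\[
\delta_k=2e_k\big(1-\sqrt{s_k}\artanh\sqrt{s_k}\big)+o(e_k)\sim\frac{2e_k}{3(1-s_*)} .
\]
These estimates give the four limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:variance}]
We first fix $k$ and prove Points 1--3 for the pair $(\zeta_k,\sigma_k)$. Rescale the potential $1-\zeta_k^2+f$ with $\omega=\sqrt{\delta_k}$. The resulting process $q$ has the same mean as $q^{(k)}$ and variance $\delta_k^2\,\dE f_0^2$. The sign of $\lambda(\zeta_k,f)$ is that of $\gamma(q)-\gamma_k$, and $f^{(k)}$ corresponds to $q^{(k)}$. By \eqref{eq:bound} and Proposition \ref{prop:lame},
\[
\gamma(q)\leq\dE\varphi_k(q_0)=\gamma_k+\frac{\Var q_0-v_k}{4y_2}.
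\]
This gives Point 1 and the inequality in Point 2. Proposition \ref{prop:lame} also gives $\lambda(\zeta_k,f^{(k)})=0$.

Suppose that $\Var q_0=v_k$ and $\gamma(q)=\gamma_k$. As $\gamma_k>0$, Oseledets' theorem \cite{arnold} provides a solution $u$ with growth rate $\gamma_k$ such that $(q_t,m_t)$ is stationary, where $m=u'/u$. By \eqref{eq:identity}, the time average of the nonnegative stationary process $(q+Y'(G(m)))^2$ tends to zero. Hence, almost surely, $q=-Y'(G(m))$ a.e. Between the zeros of $u$, we then have
\[
m'=Y'(G(m))-m^2 .
\]
This autonomous equation is smooth, since $G\leq b<c$ is a simple root of $\Pi_m$. The function $m$ in the proof of Proposition \ref{prop:lame} is a solution that takes all real values, so every maximal solution is one of its translates. Each of them lives for a time $2K$, and the next one starts at the zero of $u$ where the previous one ends. Therefore $q$ is a translate of $q^{(k)}$, and Point 2 is proved.

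Let $\sigma>\sigma_k$ and $w=q^{(k)}-\av{q^{(k)}}=-2y_2(g-\av g)$. Since $\av{gw}<0$, Point 2 of Proposition \ref{prop:per} provides $\eps>0$ such that $\gamma(q^{(k)}+\eps w)>\gamma_k$ and $(1+\eps)^2v_k<\delta_k^2\sigma^2$. Choose a bounded sequence $(\beta_n)$ such that
\[
q^{(k)}+\eps w+\beta_n\cos(n\pi t/K)
\]
has variance exactly $\delta_k^2\sigma^2$. The last term tends weakly to zero, so the exponent of this potential exceeds $\gamma_k$ for large $n$. Scaling back and using Point 3 of Proposition \ref{prop:per}, we get Point 3.

The map $k\mapsto\zeta_k$ is continuous, with limits $0$ and $\infty$, so it remains to show that it is injective. Let $\zeta_k=\zeta_l$. Point 1, used for $k$ and for $l$, forces $\sigma_k=\sigma_l$. By Point 2, $f^{(l)}$ is then a translate of $f^{(k)}$. Now the square of the derivative of $f^{(k)}$ is a cubic polynomial in $f^{(k)}$, whose roots $r_1<r_2<r_3$ are affine images of $0,1-k^2,1$. So $k^2=(r_3-r_2)/(r_3-r_1)$ is determined by $f^{(k)}$, and $k=l$.
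\end{proof}

\subsection{The best constant}

\begin{proof}[Proof of Theorem \ref{th:constant}]
The limits are given by Proposition \ref{prop:limits}. Let $q$ be ergodic with finite variance $v$, and assume that $\gamma=\gamma(q)$ and $\delta=\gamma^2+\dE q_0$ are positive. We prove that
\begin{equation}\label{eq:universal}
v>c_*\gamma^2\delta .
\end{equation}
For $q=q^{(k)}$, this is the required inequality. Note that \eqref{eq:universal} is invariant under scaling.

\medskip
\emph{The case $\delta\leq16\gamma^2$.} We use the cubic $R_1$. By \eqref{eq:coef},
\[
\varphi_1(x)=\sqrt{s_*}-\frac{x+s_*}{2\sqrt{s_*}}+\frac{(x+s_*)^2}{2c_*s_*^{3/2}} .
\]
After scaling, \eqref{eq:bound} says that, for every $\kappa>0$,
\[
\gamma\leq\kappa-\frac{\dE q_0+\kappa^2}{2\kappa}+\frac{v+(\dE q_0+\kappa^2)^2}{2c_*\kappa^3}.
\]
Normalize $\gamma=1$ and take $\kappa^2=1+\delta/2\leq9$. Then $\dE q_0+\kappa^2=3\delta/2$ and $\kappa(\kappa-1)=\frac\delta2\frac{\kappa}{\kappa+1}\leq\frac{3\delta}8$. Consequently,
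\[
v\geq c_*\kappa^2\big(\delta-(\kappa-1)^2\big)-\frac{9\delta^2}4
\geq c_*\delta+\frac{23c_*-144}{64}\,\delta^2>c_*\delta,
\]
since $c_*>6.29$.

\medskip
\emph{The case $\delta>16\gamma^2$.} For $0<\eps\leq1/7$, put $D=1-\eps^2$ and
\[
R(z)=\big(1-(z-\eps)^2\big)(1-4\eps z)/D .
\]
Its roots are $\eps-1<0<\eps+1<1/(4\eps)$, and
\[
y_0=\frac{\eps}{2D}-\eps,\qquad y_1=-\frac{1+8\eps^2}{4D},\qquad y_2=\frac\eps D .
\]
The function $\chi(r)=1/(1+\sqrt{1-r})$ is convex and increasing on $(-\infty,1]$. Writing $\sqrt{1-4\eps z}=1-4\eps z\chi(4\eps z)$ and using Jensen's inequality, we get
\[
\sqrt D\,I=\pi\eps-4\eps\int_{-1}^1\sqrt{1-x^2}\,\chi\big(4\eps(x+\eps)\big)\,dx
\leq\pi\eps-2\pi\eps\chi(4\eps^2)\leq0 .
\]
Hence \eqref{eq:bound} applies. The quantity
\[
\frac{\eps^2-y_1}{\eps^2}=\frac{1+12\eps^2-4\eps^4}{4\eps^2D}
\]
tends to infinity as $\eps\to0$ and equals $2985/192<16$ at $\eps=1/7$. Choose $\eps$ so that it equals $\delta/\gamma^2$, and normalize $\gamma=\eps$. Then $\dE q_0=-y_1$, and \eqref{eq:bound} becomes $v\geq2\eps^2/D^2$. Therefore
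\[
\frac{v}{\gamma^2\delta}\geq\frac{8}{(1-\eps^2)(1+12\eps^2-4\eps^4)}
\geq\frac8{1+11\eps^2}\geq\frac{98}{15}>c_* .\qedhere
\]
\end{proof}

\section{Prescribed marginal law for the random oscillator}\label{sec:law}

We turn to Theorem \ref{th:law}. We translate $\mu$ by $1-\zeta^2$, so that $\mu$ and $Q$ now refer to $q_0$, and we write $q^{T,\theta}$ for the function \eqref{eq:family}. Let $\bar q$ be the mean of $\mu$. The result is obvious for a Dirac mass, which we exclude.

We call $q\in L^1(0,L)$ \emph{admissible} if
\[
\av{\psi(q)}\leq\int\psi\,d\mu\qquad\text{for every convex Lipschitz function }\psi .
\]
We identify $q$ with its periodic extension, and denote by $\cA_L$ the set of these functions. Admissible functions have mean $\bar q$, and their concatenations are admissible. The set $\cA_L$ is closed, convex and uniformly integrable, hence weakly compact in $L^1$.

\subsection{Reduction to periodic potentials}

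To glue pieces of trajectories without losing growth, we insert connecting pieces taken from a finite set. This device is familiar for irreducible families of matrices (see \cite{feng}).

\begin{prop}\label{prop:reduce}
If $q$ is ergodic and $q_0\sim\mu$, then $\gamma(q)\leq\sup_{L>0}\sup_{\cA_L}\gamma$.
\end{prop}

\begin{proof}
The transfer matrices of admissible functions, of all lengths, span an algebra $\mathcal M$. Let us check that $\mathcal M$ contains all $2\times2$ matrices. It contains $e^{tA(\bar q)}$ for $t>0$, hence the identity and $A(\bar q)$. Let $\bar q\mp d$, with $d>0$, be the means of $Q$ over the two halves of $(0,1)$. By Jensen's inequality, $\mathcal M$ contains
\[
W_t=e^{tA(\bar q-d)}e^{tA(\bar q+d)}=e^{2tA(\bar q)}+t^2d\,\mathrm{diag}(-1,1)+O(t^3).
\]
So $\mathcal M$ contains the diagonal matrices. It is then enough that neither off-diagonal entry vanish identically on $\mathcal M$. The matrix $A(\bar q)$ settles this, except for the lower left entry when $\bar q=0$. In that case, this entry of $W_t$ is $-\frac23d^2t^3+O(t^4)$.

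Choose a basis $C_1,\dots,C_4$ made of transfer matrices of admissible functions, of lengths at most $\ell$. By compactness of the unit sphere, there is $\eta>0$ such that, for all matrices $M,M'$,
\begin{equation}\label{eq:glue}
\max_j\|MC_jM'\|\geq\eta\|M\|\|M'\|,\qquad\max_j|\tr(C_jM)|\geq2\eta\|M\| .
\end{equation}

Fix $L$, and view $q|_{(0,L)}$ as an integrable random element of $L^1(0,L)$. Its conditional expectations along an increasing generating sequence of finite $\sigma$-fields converge to it almost surely. The function $\log\|\Phi_L\|$ is continuous and nonnegative on $L^1(0,L)$. By Fatou's lemma, \eqref{eq:gamma} and Jensen's inequality, one of these conditional expectations takes values $q^1,\dots,q^r$ with probabilities $p_1,\dots,p_r$ such that
\[
\sum_ip_i\log\|\Phi_L(q^i)\|\geq L\gamma(q)-1,\qquad
\sum_ip_i\av{\psi(q^i)}\leq\int\psi\,d\mu
\]
for every convex Lipschitz $\psi$.

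Form a list of $n$ blocks as follows. Take $n_i=\lfloor np_i\rfloor$ copies of $q^i$. If $n_0=n-\sum_{i\geq1} n_i$ is positive, add $n_0$ copies of the convex combination $n_0^{-1}\sum_i(np_i-n_i)q^i$. The concatenation of these blocks is admissible, by convexity. For large $n$, the product of the norms of their transfer matrices is at least $e^{n(L\gamma(q)-2)}$.

After each block, insert one of the four connecting pieces, chosen successively by \eqref{eq:glue}. We obtain an admissible function of length at most $n(L+\ell)$, whose transfer matrix has spectral radius at least $\eta^ne^{n(L\gamma(q)-2)}$. Its exponent, being nonnegative, is at least
\[
\frac{L\gamma(q)-2+\log\eta}{L+\ell}.
\]
It remains to let $L\to\infty$.
\end{proof}

\subsection{The shape of the maximizers}

As is usual in optimization over rearrangements (see \cite{burton}), the first order condition makes a maximizer a monotone function of the gradient. Here the gradient then solves an autonomous equation. The main work is to locate the levels at which it can stall.

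\begin{prop}\label{prop:shape}
The maximum of $\gamma$ on $\cA_L$ is attained. If it is positive, it equals $\gamma(q^{T,\theta})$ for some $T>0$ and $\theta\in[0,1]$, with $\theta=0$ when $\mu$ is carried by $[0,\infty)$.
\end{prop}

\begin{proof}
A maximizer $q$ exists by weak compactness and Point 1 of Proposition \ref{prop:per}. Assume that $\gamma(q)>0$, and let $g,h$ be as in \eqref{eq:gh}. By Point 2 of Proposition \ref{prop:per} and the convexity of $\cA_L$, the function $q$ minimizes $w\mapsto\av{gw}$ on $\cA_L$.

On a level set $\{g=z\}$, we have $g'=g''=0$ almost everywhere. If this set has positive measure, \eqref{eq:gh} gives $z\neq0$ and
\begin{equation}\label{eq:level}
q=-1/(4z^2)\quad\text{a.e.\ on }\{g=z\}.
\end{equation}
If $g$ is constant, then $q=\bar q<0$ and we take $\theta=1$. Otherwise, let $[a,b]$ be the range of $g$, and put
\[
p(z)=\av{\ind_{\{g>z\}}},\qquad F(z)=Q(p(z))\quad(a<z<b),\qquad\theta=\av{\ind_{\{g=b\}}} .
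\]
The function $F$ is finite and nonincreasing.

\medskip
\emph{Step 1: $q$ is a function of $g$.} For $z\in(a,b)$ and $\kappa=F(z)$, admissibility gives
\begin{equation}\label{eq:hlp}
\av{q\ind_{\{g>z\}}}\geq\kappa p(z)-\av{(\kappa-q)_+}
\geq\kappa p(z)-\int_0^1(\kappa-Q)_+=\int_0^{p(z)}Q .
\end{equation}
Rank the times of $(0,L)$ by decreasing values of $g$, breaking ties by their natural order. This defines a uniformly distributed function $U$ with $\{g>z\}=\{U<p(z)\}$ up to null sets. The admissible function $Q(U)$ achieves equality in \eqref{eq:hlp} for all $z$. Since
\[
\av{gq}=a\bar q+\int_a^b\av{q\ind_{\{g>z\}}}\,dz
\]
is minimal, $q$ also achieves equality for almost every $z$. For such $z$, we have $q\leq F(z)$ a.e.\ on $\{g>z\}$ and $q\geq F(z)$ a.e.\ on $\{g\leq z\}$. Using a countable dense set of these $z$, we find that $q_t=F(g_t)$ for almost every $t$ such that $g_t$ is a continuity point of $F$ in $(a,b)$. We also find that
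\begin{equation}\label{eq:ends}
q\geq\sup F\quad\text{a.e.\ on }\{g=a\},\qquad\av{q\ind_{\{g=b\}}}=\int_0^\theta Q .
\end{equation}

The exceptional levels are countable, and $g'=0$ a.e.\ on each of them. So $h'=-F(g)g'$ a.e., where the right-hand side is read as $0$ on $\{g\in\{a,b\}\}$. This function is integrable. The chain rule for the truncations of $F$, followed by dominated convergence, gives $h=Y(g)$, where $Y$ is continuous and convex on $[a,b]$ and $Y'=-F$ a.e. By \eqref{eq:gh},
\[
g'^2=R(g),\qquad R(z):=1+4zY(z).
\]
In particular, $R\geq0$ on $[a,b]$ and $R(a)=R(b)=0$.

\medskip
\emph{Step 2: $R>0$ on $(a,b)$, and $\{g=a\}$ is a null set.} If $R(z_0)=0$ with $a\leq z_0<b$ and $z_0>0$, then $R(z)/(4z)=Y(z)+1/(4z)$ is strictly convex and nonnegative on $[z_0,b]$, and vanishes at both ends. This is impossible. Since $R$ cannot vanish at $0$, all its zeros in $[a,b)$ are negative. In particular $a<0$.

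Next, there is no $z_0\in[a,b]$ near which $R(z)\leq C(z-z_0)^2$. Indeed, Gronwall's lemma would make the nonempty closed set $\{g=z_0\}$ open, and $g$ would be constant.

Suppose that $R(z_0)=0$ with $z_0\in(a,b)$, so that $z_0<0$. Near $z_0$, the convexity of $Y$ gives
\[
0\leq R(z)\leq1+4z\big(Y(z_0)-F(z_0)(z-z_0)\big).
\]
The polynomial on the right vanishes at $z_0$ and is nonnegative nearby. So it is $O((z-z_0)^2)$, which we have just excluded.

Suppose that $\{g=a\}$ has positive measure. By \eqref{eq:level} and \eqref{eq:ends}, $F\leq-1/(4a^2)$. As $Y(a)=-1/(4a)$, we get, for $z\geq a$ close to $a$,
\[
R(z)\leq1+4z\Big(-\frac1{4a}+\frac{z-a}{4a^2}\Big)=\frac{(z-a)^2}{a^2}.
\]
This is excluded as well.

\medskip
\emph{Step 3: identification.} On each component of $\{a<g<b\}$, the derivative $g'=\pm\sqrt{R(g)}$ does not vanish. So $g$ moves monotonically from one end of $[a,b]$ to the other, in a time $\tau=\int_a^bR^{-1/2}$ which is the same for all components. It spends no time at $a$. A period therefore consists of a finite number $n\geq1$ of identical symmetric excursions from $b$ to $a$ and back. They are separated by intervals, possibly reduced to points, on which $g=b$. These intervals have total length $\theta L$.

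Put $T=L/n$, so that $\tau=(1-\theta)T/2$. At distance $t\in(0,\tau)$ from either end of an excursion, we have $p(g)=\theta+2t/T$. By Step 1, $q=Q(\theta+2t/T)$ there, for almost every $t$. If $\theta>0$, then \eqref{eq:level} and \eqref{eq:ends} give
\[
q=-\frac1{4b^2}=\frac1\theta\int_0^\theta Q\quad\text{a.e.\ on }\{g=b\}.
\]
This cannot occur if $\mu$ is carried by $[0,\infty)$.

Up to translation, $q$ thus differs from $q^{T,\theta}$ only in that its $n$ flat intervals may have unequal lengths. By \eqref{eq:gh}, $u_+'/u_+=1/(2b)$ whenever $g=b$. So $(1,1/(2b))$ is an eigenvector of the transfer matrix of an excursion. It is also an eigenvector for a flat interval of length $r$, with eigenvalue $e^{r/(2b)}$. Replacing all these lengths by their mean $\theta T$ preserves one eigenvalue of $\Phi_L$, hence both. We conclude that $\gamma(q)=\gamma(q^{T,\theta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:law}]
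Since $\gamma\geq0$, Propositions \ref{prop:reduce} and \ref{prop:shape} show that $\gamma(q)\leq\sup_{T,\theta}\gamma(q^{T,\theta})$ for every ergodic $q$ with marginal $\mu$. They also show that $\theta=0$ suffices when $\mu$ is carried by $[0,\infty)$.

Conversely, fix $T$ and $\theta$. If $\theta>0$, divide the flat interval of $q^{T,\theta}$ into $n$ equal parts, and put on each part a copy of $Q|_{(0,\theta)}$ rescaled in time. If $\theta=0$, leave $q^{T,\theta}$ unchanged. The resulting $T$-periodic functions have law exactly $\mu$, and they converge weakly in $L^1$ to $q^{T,\theta}$. By Point 1 of Proposition \ref{prop:per}, their exponents tend to $\gamma(q^{T,\theta})$. By Point 3 of the same proposition, the supremum over Markov excitations with marginal $\mu$ is also at least $\gamma(q^{T,\theta})$. Subtracting $\zeta$ ends the proof.
\end{proof}

\end{document}
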